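\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Post}{\mathbf{Post}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{abstract}
Zamani, Pola, Mazo and Tabuada showed that incrementally forward complete control systems have symbolic models, whether or not they are stable. In dimension $n$, their models have at least $2^n$ successors for each state and input. We determine how many successors are needed. For a continuously differentiable system on a compact set, among models that tolerate errors proportional to their precision $\varepsilon$, the least number is exactly $\lfloor\Lambda\rfloor+1$, where $\Lambda$ is the largest growth factor of volumes per sampling period. It is attained with $O(\varepsilon^{-n})$ states. In particular, two successors suffice in every dimension when the sampling time is small. For models that need not tolerate errors, we identify the least average nondeterminism of every system, and we compute it under a controllability condition. The results are illustrated on a vehicle.
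\end{abstract}

\title[Symbolic models with the least nondeterminism]{Symbolic models with the least nondeterminism\\ for nonlinear control systems\\ without stability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A symbolic model replaces the states of a control system by symbols, so that controller synthesis becomes a game on a graph \cite{Tab}. The controller picks an input and an adversary picks one of the successors. If the plant is deterministic, the choices of the adversary are created by the abstraction alone. This paper is about how few of them there can be.

Incrementally stable systems have models that are approximately bisimilar to the plant \cite{PGT,PT}. Zamani, Pola, Mazo and Tabuada \cite[Theorem 4.1]{ZPMT} dispensed with stability. For an incrementally forward complete system they built a grid model that approximately simulates the sampled plant and is alternatingly approximately simulated by it. These two relations also hold for the grid with all possible transitions, so the strength of such a theorem lies in having few successors. Their model has at least $2^n$ for each state and input.

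Later work removed incremental forward completeness and simplified the refinement of controllers through feedback refinement relations \cite{RWR}. Liu \cite{Liu} obtained models that are complete up to a small perturbation of the plant. The closest work on the number of successors is that of Weber, Rungger and Reissig \cite{WRR}, who minimize its expected value over the aspect ratios of a grid. For the integrator $\dot\xi=\upsilon$ this value is still at least $2^n$. It is known that the choice of relation, overlaps between cells and local feedback all affect nondeterminism \cite{CMGJ,CGJ}, and there are lower bounds on the number of states for autonomous systems \cite{DG}. We know of no earlier determination of the least possible nondeterminism.

Our results go beyond these in two ways. The models have the least number of successors, which we show to be out of reach of feedback refinement relations. They also come with converse theorems that cover cells of arbitrary shape and number. The main result, Theorem \ref{main}, can be summarized as follows.

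\emph{Let $\Lambda$ be the largest growth factor of volumes, of any dimension, along sampled trajectories of a continuously differentiable control system in a compact set. For small $\varepsilon$, models with precision $\varepsilon$, an error margin proportional to $\varepsilon$, and at most $b$ successors per state and input near that set exist if and only if $b>\Lambda$. They can be chosen with $O(\varepsilon^{-n})$ states there.}

For the locally Lipschitz systems of \cite{ZPMT} the same holds with a covering rate $\Gamma$ in place of $\Lambda$, except possibly when $b=\Gamma$. The models of \cite{ZPMT} have an error margin, but one may ask what happens without it. We prove that the least average nondeterminism is then a causal version of topological entropy, for every system (Theorem \ref{entropy}). Under a controllability condition this entropy is $\log^+\Lambda$, so that giving up the margin saves no successor unless $\Lambda$ is an integer (Theorem \ref{formula}). In general, however, the entropy does not bound the number of successors needed (Theorem \ref{gap}).

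Several ideas come from control with limited data rates. The numbers $\log\Gamma$ and $\log^+\Lambda$ are versions, with inputs, of the restoration entropy of Matveev and Pogromsky and of its singular value formula \cite{MP,Kaw19}. Block coding and the use of the Brunn--Minkowski inequality are standard there \cite{NFZE}. So is the link between state estimation and topological entropy \cite{Sav}, and controllable periodic orbits are used to estimate invariance entropy \cite{Kaw13}.

We close with the vehicle of \cite{ZPMT}, whose model there has between $64$ and $125$ successors per state and input. We give an explicit model with two.

\section{Control Systems and Volume Growth}
\subsection{Notation}
We write $\|\cdot\|$ for the infinity norm and $|\cdot|$ for the Euclidean norm. Balls, distances and diameters refer to the former unless stated otherwise. We let $\B_r(x)$ be the closed ball of radius $r$ about $x$, and we set $\B_r(A)=A+\B_r(0)$ and $[A]_\eta=A\cap\eta\Z^n$. Outer Lebesgue measure is denoted by $\vol$, and $\log^+=\max\{0,\log\}$. For a matrix $M$ with singular values $\sigma_1\ge\dots\ge\sigma_n$, put $V_k(M)=\sigma_1\cdots\sigma_k$. Recall that $V_k(MM')\le V_k(M)V_k(M')$.

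\subsection{Control systems}
As in \cite{ZPMT}, a \emph{control system} $\Sigma$ is an equation $\dot\xi=f(\xi,\upsilon)$ on $\R^n$. Its input set $\U\subseteq\R^m$ is a finite union of nondegenerate compact boxes. The map $f$ is continuous, and Lipschitz in $x$ on compact sets uniformly in $u$. All systems are assumed forward complete, but not incrementally so.

Fix a sampling time $\tau>0$, and let $F(x,u)$ be the state reached at time $\tau$ from $x$ under the constant input $u$. For a word $\mathbf u=u_0\cdots u_{T-1}$, let $F_{\mathbf u}(x)$ be the result of applying its letters in order. The map $F$ is continuous. We fix a nonempty compact set $D\subseteq\R^n$ and, by Gronwall's inequality, a constant $L\ge2$ with
\begin{equation}\label{lip}
\|F(x,u)-F(y,u)\|\le L\|x-y\|,\qquad x,y\in\B_1(D),\ u\in\U.
\end{equation}
We call $\Sigma$ \emph{differentiable} if $\partial f/\partial x$ exists and is continuous. Then $\partial F/\partial x$ is continuous and invertible.

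\subsection{Growth rates}
A \emph{$T$-path in} a set $K$ is a sequence $(x_t,u_t)_{0\le t<T}$ in $K\times\U$ with $x_{t+1}=F(x_t,u_t)$ for $t<T-1$.

\begin{definition}
For real $\lambda\ge1$, property $(E_\lambda)$ holds if there are $T\ge1$ and $\rho\in\,]0,1]$ with the following property. For every $T$-path in $\B_\rho(D)$, with initial state $x$ and input word $\mathbf u$, and every $r\in\,]0,\rho]$, the set $F_{\mathbf u}(\B_r(x))$ is covered by at most $\lambda^T$ balls of radius $r/2$. The \emph{covering rate} is $\Gamma=\inf\{\lambda\ge1\mid (E_\lambda)\text{ holds}\}$.
\end{definition}

If the maps $F(\cdot,u)$ have a common Lipschitz constant $L_0\ge1$ near $D$, then $\lceil 2L_0^T\rceil^n$ balls suffice for small $\rho$. Hence $\Gamma\le L_0^n$. In particular $\Gamma$ is finite, and $\Gamma\to1$ as $\tau\to0$.

\begin{definition}
For differentiable $\Sigma$, the \emph{volume growth factor} is $\Lambda=\max_{1\le k\le n}\Lambda_k$, where
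\[
\Lambda_k=\lim_{T\to\infty}\Big(\max V_k(A_{T-1}\cdots A_0)\Big)^{1/T},\qquad A_t=\frac{\partial F}{\partial x}(x_t,u_t).
\]
The maximum is over all $T$-paths in $D$, and it is $0$ if there are none.
\end{definition}

The limit exists by submultiplicativity. The following covering estimate is standard; compare \cite{MP}.

\begin{lemma}\label{cover}
If $\Sigma$ is differentiable, $\lambda\ge1$ and $\lambda>\Lambda$, then $(E_\lambda)$ holds.
\end{lemma}

\begin{proof}
For a matrix $M$, the set $M\B_1(0)$ lies in a rotated box with sides $2\sqrt n\,\sigma_i$. Cut this box into boxes with sides at most $1/(2\sqrt n)$. This covers $M\B_1(0)$ by
\[
\prod_i\lceil4n\sigma_i\rceil\le\max\{1,(8n)^n\max_kV_k(M)\}
\]
balls of radius $1/4$. Choose $T$ so that $(8n)^n\max_kV_k(M)<\lambda^T$ for $M=A_{T-1}\cdots A_0$ along every $T$-path in $D$. By compactness, the same holds for $T$-paths in $\B_\rho(D)$ if $\rho$ is small. After decreasing $\rho$, uniform continuity of the derivative gives $F_{\mathbf u}(\B_r(x))\subseteq F_{\mathbf u}(x)+M\B_r(0)+\B_{r/4}(0)$ for all $r\le\rho$.
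\end{proof}

\section{Symbolic Models and Their Nondeterminism}
\subsection{Systems and system relations}
We follow \cite{Tab,ZPMT}. A \emph{system} $S=(X,U,\longrightarrow,\R^n,H)$ has states $X$, inputs $U$, transitions ${\longrightarrow}\subseteq X\times U\times X$ and an output map $H:X\to\R^n$. The set of $u$-successors of $x$ is $\Post_u(x)$. It will always be nonempty.

\begin{definition}[\cite{GP,PT}]
Let $R\subseteq X_a\times X_b$ relate every state of $S_a$ to some state of $S_b$, and let the outputs of related states be at distance at most $\varepsilon$.
\begin{itemize}
\item We write $S_a\preceq^\varepsilon_{\mathcal S}S_b$ if there is such an $R$ for which, whenever $(x_a,x_b)\in R$, every successor of $x_a$ is related to some successor of $x_b$.
\item We write $S_a\preceq^\varepsilon_{\mathcal{AS}}S_b$ if there is such an $R$ for which, whenever $(x_a,x_b)\in R$ and $u_a\in U_a$, there is $u_b\in U_b$ such that every state in $\Post_{u_b}(x_b)$ is related to one in $\Post_{u_a}(x_a)$.
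\end{itemize}
\end{definition}

Let $S^\delta_\tau(\Sigma)$ be the system with states $\R^n$, inputs $\U$, the identity as output, and $\Post_u(x)=\B_\delta(F(x,u))$. The sampled plant is $S_\tau(\Sigma)=S_\tau^0(\Sigma)$.

\subsection{Models}
The proof in \cite{ZPMT} uses a single relation for both simulations, and it matches inputs through a fixed quantizer. We keep both features.

\begin{definition}\label{model}
Let $\varepsilon>0$ and $\delta\ge0$. Let $S=(X,U,\longrightarrow,\R^n,H)$ have a finite input set $U\subseteq\U$, finite successor sets, and finitely many states with output in any bounded set. Then $S$ is an \emph{$(\varepsilon,\delta)$-model} of $\Sigma$ if there are nonempty \emph{cells} $C_q\subseteq\R^n$, $q\in X$, and a map $\kappa:\U\to U$ fixing each point of $U$, such that:
\begin{itemize}
\item[(M1)] the cells cover $\R^n$, and $C_q\subseteq\B_\varepsilon(H(q))$;
\item[(M2)] $\B_\delta(F(C_q,u))\subseteq\bigcup_{q'\in\Post_{\kappa(u)}(q)}C_{q'}$ for all $q\in X$ and $u\in\U$.
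\end{itemize}
We call $\delta$ the \emph{margin}. The \emph{branching} of $S$ on a set $W$ is the largest cardinality of $\Post_v(q)$ with $v\in U$ and $H(q)\in W$.
\end{definition}

Relate $x$ to $q$ when $x\in C_q$. Answer an input $u$ of the plant by $\kappa(u)$, and an input $v$ of the model by $v$. Then (M1) and (M2) give
\begin{equation}\label{sandwich}
S\preceq^\varepsilon_{\mathcal{AS}}S^{\delta'}_\tau(\Sigma)\preceq^\varepsilon_{\mathcal S}S\qquad\text{for }0\le\delta'\le\delta .
\end{equation}
For $\delta'=0$ this is the conclusion of \cite[Theorem 4.1]{ZPMT}. The model constructed there on the grid $[\R^n]_\eta$ is an $(\varepsilon,\eta/2)$-model with cells $\B_\varepsilon(x_q)$. Its transition rule allows $\eta$ for rounding to the grid, of which only $\eta/2$ is needed. Note also that (M2) remains true when every cell is replaced by its closure.

\section{Symbolic Models with the Least Branching}
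Call an integer $b\ge1$ \emph{attainable} if there are a neighborhood $W$ of $D$ and a constant $c>0$ such that, for every sufficiently small $\varepsilon$, the system $\Sigma$ has an $(\varepsilon,c\varepsilon)$-model with branching at most $b$ on $W$.

\begin{theorem}\label{main}
Let $\Sigma$ be a control system, $\tau>0$, and $D\subseteq\R^n$ compact.
\begin{itemize}
\item[(i)] Every integer $b>\Gamma$ is attainable, and no integer $b<\Gamma$ is.
\item[(ii)] If $\Sigma$ is differentiable, then $b$ is attainable if and only if $b>\Lambda$. The least attainable branching is therefore $\lfloor\Lambda\rfloor+1$.
\item[(iii)] For $b>\Gamma$, and for $b>\Lambda$ in case {\rm(ii)}, the models can be chosen as follows. They have $O(\varepsilon^{-n})$ states with output in $W$. They have $O(\varepsilon^{-m})$ inputs if $f$ is locally Lipschitz in $(x,u)$. Moreover,
\begin{equation}\label{tight}
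\|H(q')-F(H(q),u)\|\le\varepsilon\quad\text{whenever }H(q)\in W,\ q'\in\Post_{\kappa(u)}(q).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: a fine grid.} If $b>\Gamma$ or $b>\Lambda$, then $(E_b)$ holds, by definition or by Lemma \ref{cover}. Let $T$ and $\rho$ be as in $(E_b)$. For $\varepsilon\le\rho/4$ put
\[
r=\frac{\varepsilon}{3L^{2T}},\qquad a=\frac{r}{2L^T},\qquad \eta=\frac a{L+3},\qquad G=[\R^n]_\eta,\qquad W=\B_{\rho/4}(D).
\]
The ratio $c=\eta/\varepsilon$ does not depend on $\varepsilon$. Let $U=[\U]_\mu$, and let $\kappa$ be a nearest point map. Take $\mu$ so small that
\[
\|F(x,u)-F(x,\kappa(u))\|\le\eta,\qquad x\in\B_1(D),\ u\in\U.
\]
If $f$ is locally Lipschitz in $(x,u)$, we can take $\mu$ proportional to $\varepsilon$.

For a nonempty finite set $Z\subseteq G$ and $v\in U$, let
\[
\Phi_v(Z)=G\cap\B_a(F(Z,v)),
\]
and define $\Phi_{\mathbf v}$ for words by composition. These maps preserve unions and nonemptiness. Call $Z$ \emph{inner} if $Z\subseteq\B_{\rho/2}(D)$. Since $2a\le r$ and $L\ge2$, inner sets satisfy
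\begin{equation}\label{diam}
\diam\Phi_v(Z)+r\le L(\diam Z+r).
\end{equation}
A word $v_0\cdots v_{j-1}$ is \emph{admissible} for $Y\subseteq G$ if $\Phi_{v_0\cdots v_{t-1}}(Y)$ is inner for $0\le t<j$. It is then admissible for every nonempty subset of $Y$.

A \emph{packet} is a nonempty subset of $G$ contained in a ball of radius $r$. A \emph{$j$-bundle} is a nonempty union $Y$ of at most $b^j$ packets with $\diam Y+r\le3L^Tr$. We claim:
\begin{equation}\label{renew}
\begin{gathered}
\text{if $Y$ is a packet and $\mathbf v\in U^T$ is admissible for $Y$,}\\
\text{then $\Phi_{\mathbf v}(Y)$ is a $T$-bundle.}
\end{gathered}
\end{equation}
The diameter bound follows from \eqref{diam}. Let $Y\subseteq\B_r(x)$ and $z_T\in\Phi_{\mathbf v}(Y)$. There is a chain $z_0\in Y$, $z_{t+1}\in\Phi_{v_t}(\{z_t\})$ that ends at $z_T$. For $y\in\{x,z_0\}$, induction with \eqref{lip} gives
\[
\|F_{v_0\cdots v_{t-1}}(y)-z_t\|\le L^t\|y-z_0\|+(L^t-1)a\le\varepsilon,\qquad 0\le t\le T.
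\]
With $y=x$, this shows that $x$ and $\mathbf v$ generate a $T$-path in $\B_\rho(D)$. With $y=z_0$, it shows that $z_T$ lies within $r/2$ of $F_{\mathbf v}(\B_r(x))$. By $(E_b)$, the set $\Phi_{\mathbf v}(Y)$ is covered by $b^T$ balls of radius $r$. This proves \eqref{renew}.

\emph{Step 2: the model.} The states are the sets $Z=\Phi_{\mathbf v}(Y)$, where $\mathbf v$ has length $j<T$, the set $Y$ is a $(T-j)$-bundle, and $\mathbf v$ is admissible for $Y$. Fix one such representation for each state. Let $C_Z=\B_\eta(Z)$, and let $H(Z)$ be any point of $Z$. By \eqref{diam},
\begin{equation}\label{small}
\diam Z+r\le3L^{2T-1}r=\varepsilon/L .
\end{equation}
All singletons of $G$ are states, so (M1) holds.

Suppose that $Z=\Phi_{\mathbf v}(Y)$ is inner. Write $Y=Y_1\cup\dots\cup Y_b$ as a union of $(T-j-1)$-bundles, with repetitions allowed, and set
\[
\Post_v(Z)=\{\Phi_{\mathbf vv}(Y_1),\dots,\Phi_{\mathbf vv}(Y_b)\}.
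\]
The word $\mathbf vv$ is admissible for each $Y_i$. Hence these sets are states: by definition if $j+1<T$, and by \eqref{renew} if $j+1=T$. Their union is $\Phi_v(Z)$.

To check (M2), let $x\in\B_\eta(z)$ with $z\in Z$, let $\kappa(u)=v$, and let $\|x'-F(x,u)\|\le\eta$. Then $\|x'-F(z,v)\|\le(L+2)\eta$. A grid point within $\eta$ of $x'$ therefore belongs to $\Phi_v(Z)$. This is (M2) with margin $\eta=c\varepsilon$.

If $Z$ is not inner, let its $v$-successors be the singletons contained in $G\cap\B_{2\eta}(F(C_Z,\kappa^{-1}(v)))$. There are finitely many, and (M2) holds again.

If $H(Z)\in W$, then $Z$ is inner by \eqref{small}, so it has at most $b$ successors for each input. In that case the left side of \eqref{tight} is at most $a+L\diam Z+\eta\le\varepsilon$. Finally, every state $Z$ is a subset of $G\cap\B_\varepsilon(H(Z))$, a set with at most $(2/c+1)^n$ points. So the number of states with a given output is bounded independently of $\varepsilon$. There are $O(\varepsilon^{-n})$ grid points in $W$. This proves (iii) and the existence statements.

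\emph{Step 3: the converse in {\rm(i)}.} Let $b$ be attainable with $W$ and $c$, and let $\lambda>b$. Choose $T$ with $\lceil2L/c\rceil^nb^T\le\lambda^T$. Choose $\rho_0\le1/2$ with $\B_{2\rho_0}(D)\subseteq W$. Given a small $r$, take a model with $c\varepsilon=Lr$.

Consider a $T$-path in $\B_{\rho_0}(D)$ with initial state $x\in C_q$ and word $\mathbf u$. For $y\in\B_r(x)$, the sequence
\[
x,\ F_{u_0}(y),\ F_{u_0u_1}(y),\ \dots,\ F_{\mathbf u}(y)
\]
is a run of $S^{c\varepsilon}_\tau(\Sigma)$. By (M2) it is followed by a run of the model from $q$ with inputs $\kappa(u_t)$. If $r$ is small, uniformly in the path, the first $T$ outputs of this run lie in $W$. There are at most $b^T$ such runs. Hence $F_{\mathbf u}(\B_r(x))$ is covered by $b^T$ balls of radius $\varepsilon$, and so by at most $\lambda^T$ balls of radius $r/2$. Thus $(E_\lambda)$ holds for every $\lambda>b$, and $b\ge\Gamma$.

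\emph{Step 4: the converse in {\rm(ii)}.} Let $b$ be attainable with $W$ and $c$. We may assume that $D$ contains paths of every length, since otherwise $\Lambda=0$. Fix $k$ and a $T$-path in $D$ with $T\ge2$, and put $x_T=F(x_{T-1},u_{T-1})$.

Let the rows of the $k\times n$ matrix $P_T$ be $k$ leading left singular vectors of $A_{T-1}\cdots A_0$. Going backwards, write $P_{t+1}A_t=M_tP_t$, where $P_t$ has orthonormal rows and $M_t$ is an invertible $k\times k$ matrix. Then
\begin{equation}\label{dets}
\prod_{t=0}^{T-1}|\det M_t|=V_k(A_{T-1}\cdots A_0),\qquad|\det M_0|\le V_k(A_0).
\end{equation}

Take a model with small $\varepsilon$. For a state $q$, put $Z_t(q)=\varepsilon^{-1}(\overline{C_q}-x_t)$. Let $a_t(q)$ be the radius of a Euclidean ball in $\R^k$ with the same volume as $P_tZ_t(q)$. By (M1), $a_t(q)\le\sqrt n$.

Choose $q_0$ with $x_0\in C_{q_0}$. Given $q_t$, let $Q_t$ be the set of its $\kappa(u_t)$-successors whose cells meet $\B_{c\varepsilon}(F(C_{q_t},u_t))$. Let $q_{t+1}$ maximize $a_{t+1}$ on $Q_t$. For small $\varepsilon$ we have $Z_t(q_t)\subseteq\B_{R_t}(0)$, where $R_0=2$ and $R_{t+1}=LR_t+c+2$. These radii do not depend on $\varepsilon$. So, if $\varepsilon$ is small enough, then for all $t<T$ the set $Q_t$ has at most $b$ elements, and
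\[
\|F(x_t+\varepsilon z,u_t)-x_{t+1}-\varepsilon A_tz\|\le c\varepsilon/2\qquad\text{for }z\in Z_t(q_t).
\]
By (M2),
\[
A_tZ_t(q_t)+\B_{c/2}(0)\subseteq\bigcup_{q\in Q_t}Z_{t+1}(q).
\]
Apply $P_{t+1}$, which maps $\B_{c/2}(0)$ onto a set containing the Euclidean ball of radius $c/2$. Write $a_t=a_t(q_t)$. The Brunn--Minkowski inequality in $\R^k$ gives
\[
|\det M_t|^{1/k}a_t+c/2\le b^{1/k}a_{t+1}.
\]
In particular $a_1\ge c/(2b^{1/k})$. Since $a_{t+1}\le\sqrt n$, we also get
\[
|\det M_t|^{1/k}a_t\le\Big(b^{1/k}-\frac c{2\sqrt n}\Big)a_{t+1}.
\]
Multiply these inequalities for $1\le t<T$ and use \eqref{dets}. The result is
\[
V_k(A_{T-1}\cdots A_0)^{1/k}\le\frac{2\sqrt n\,b^{1/k}}{c}\,V_k(A_0)^{1/k}\Big(b^{1/k}-\frac c{2\sqrt n}\Big)^{T-1}.
\]
This inequality no longer involves $\varepsilon$, and it holds for every path. Hence $\Lambda_k^{1/k}\le b^{1/k}-c/(2\sqrt n)$ for every $k$, and $\Lambda<b$.
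\end{proof}

\begin{remark}
Since $\Gamma\to1$ as $\tau\to0$, branching $2$ is attainable for every control system once $\tau$ is small. For differentiable systems, branching $1$ is attainable exactly when $\Lambda<1$, that is, when the linearization contracts uniformly exponentially along paths in $D$. The order $\varepsilon^{-n}$ is optimal when $D$ has interior, by (M1).
\end{remark}

\begin{remark}
By \eqref{tight}, the outputs of the model form a run of $S^\varepsilon_\tau(\Sigma)$ for as long as they stay in $W$. So a controller that keeps $S^\varepsilon_\tau(\Sigma)$ in $D$ and enforces a specification does the same for the model. Thus our models are also robustly complete in the sense of \cite{Liu}. The transitions from inner states use $F$ only at grid points, so they require no exact reachable sets. A finite model is obtained by restriction to $D$, as in \cite{ZPMT}.
\end{remark}

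Condition (M2) asks only that the successors cover the image of a cell. A feedback refinement relation \cite{RWR} asks for more. Call a model \emph{static} if $\Post_{\kappa(u)}(q)$ contains every state whose cell meets $F(C_q,u)$. Every model whose cells are disjoint is static. The next result shows that static models cannot reach the optimum, whatever the shape of their cells.

\begin{proposition}\label{static}
Let $\Sigma$ be the integrator $\dot\xi=\upsilon$ with $\U=[-1,1]^n$, so that $\Lambda=1$ and branching $2$ is attainable. Let $W$ have nonempty interior. For small $\varepsilon$, every static $(\varepsilon,0)$-model with Borel cells has branching at least $2^n$ on $W$.
\end{proposition}

\begin{proof}
Choose $\B_{2\rho}(x)\subseteq W$ with $\rho\le\tau/4$, and let $\varepsilon\le\rho/2$. Among the states whose cells meet $\B_\rho(x)$, let $q$ have a cell of largest volume. For each such state $q'$,
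\[
C_{q'}-C_q\subseteq\B_{\rho+3\varepsilon}(x-H(q))\subseteq\tau\U .
\]
The Brunn--Minkowski inequality gives $\vol(C_{q'}-C_q)\ge2^n\vol C_{q'}$. These volumes add up to at least $2^n(2\rho)^n$. Hence some point $\tau u$ lies in $C_{q'}-C_q$ for at least $2^n(\rho/(\rho+3\varepsilon))^n$ states $q'$. All of them are $\kappa(u)$-successors of $q$, and their number exceeds $2^n-1$ when $\varepsilon$ is small.
\end{proof}

\section{Symbolic Models without a Margin}
We now allow all $(\varepsilon,0)$-models, and we first measure nondeterminism on average. Let $X_D$ be the finite set of states whose cells meet $D$. For $q\in X_D$, put $n_0(q)=1$ and
\[
n_{T+1}(q)=\max_{v\in U}\sum_{q'\in\Post_v(q)\cap X_D}n_T(q').
\]
Thus $n_T(q)$ is the largest number of runs from $q$, with $T$ transitions inside $X_D$, that are consistent with one history-dependent choice of inputs. The \emph{entropy of the model} is
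\[
h(S)=\limsup_{T\to\infty}\frac1T\log^+\max_{q\in X_D}n_T(q).
\]
If the branching on $\B_\varepsilon(D)$ is at most $b$, then $h(S)\le\log b$.

\begin{definition}
A set of paths is \emph{causally $r$-separated} if any two of its members have a time $t$ with $\|x_t-x'_t\|>r$ and $u_s=u'_s$ for all $s<t$. For $A\subseteq D$, let $s_T(A,r)$ be the largest cardinality of such a set of $(T+1)$-paths in $D$ that start in $A$. The \emph{causal entropy} of $\Sigma$ on $D$ is
\[
h=\lim_{r\to0}h_r,\qquad h_r=\limsup_{T\to\infty}\frac1T\log^+s_T(D,r).
\]
\end{definition}

The numbers $s_T(A,r)$ are finite because $D$ is compact. If the inputs have no effect and $D$ is invariant, then $h$ is the topological entropy of the sampled system.

\begin{theorem}\label{entropy}
For every control system and every $\varepsilon>0$,
\[
h_{2\varepsilon}\le\inf\{h(S)\mid S\text{ is an $(\varepsilon,0)$-model of }\Sigma\}\le h .
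\]
In particular, the infimum tends to $h$ as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
For the lower bound we show that $s_T(C_q\cap D,2\varepsilon)\le n_T(q)$ for $q\in X_D$. Two paths starting in $C_q$ are not separated at time $0$. This settles the case $T=0$. For $T\ge1$, it shows that all members of a separated set have the same first input $u_0$, and that their tails are again separated. By (M2), the tails start in cells of states in $\Post_{\kappa(u_0)}(q)\cap X_D$. Induction gives the claim, and summing over $X_D$ gives $h_{2\varepsilon}\le h(S)$.

For the upper bound, fix an integer $K\ge2$ and $r<\varepsilon/(2K)$. Put $\theta=(1+2/K)^n$ and $s_T(A)=s_T(A,r)$. We use two facts. First, $s_T$ is monotone, and it is superadditive on sets at mutual distance greater than $r$. Second, prepending one step to each path gives
\begin{equation}\label{prepend}
s_{T-1}(F(A,u)\cap D)\le s_T(A).
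\end{equation}

\emph{Splitting.} Every compact set $A\subseteq D$ is a finite union of compact sets $A_i$ of diameter less than $\varepsilon$ with
\begin{equation}\label{split}
\sum_is_T(A_i)\le\theta s_T(A).
\end{equation}
We prove this with the shifting technique of \cite{HM}. Cut $A$ along the first coordinate into consecutive closed slabs of width $2r$. Treating even and odd slabs separately shows that their values of $s_T$ add up to at most $2s_T(A)$. So the slabs in some residue class modulo $K$ contribute at most $2s_T(A)/K$. The blocks between these slabs are at mutual distance at least $2r$, and they contribute at most $s_T(A)$. We have cut $A$ into pieces of width at most $2rK$, at the cost of a factor $1+2/K$. Repeating this in the other coordinates gives \eqref{split}.

\emph{Trees.} A tree of depth $0$ is a nonempty set $C\subseteq D$ of diameter at most $\varepsilon$. It is its own root and has weight $1$. A tree of depth $T$ consists of such a root $C$, a finite partition of $\U$, and, for each part $\mathsf V$, a finite family of trees of depth $T-1$ whose roots cover $F(C,\mathsf V)\cap D$. Its weight is the largest total weight of one of these families.

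We claim that every nonempty compact set $A\subseteq D$ of diameter less than $\varepsilon$ lies in the root of a tree of depth $T$, where the root is open in $D$ and the weight is at most $\theta^Ts_T(A)$. This is clear for $T=0$. Let $T\ge1$ and $u\in\U$. Split $F(A,u)\cap D$ by \eqref{split} with $T-1$ in place of $T$, and apply the induction hypothesis to the nonempty pieces. By \eqref{prepend}, the resulting trees have total weight at most $\theta^Ts_T(A)$. The union of their roots with $\R^n\setminus D$ is open and contains $F(A,u)$. It therefore contains $F(O_u,\mathsf V_u)$ for some open neighborhoods $O_u$ of $A$ and $\mathsf V_u$ of $u$. Finitely many of the $\mathsf V_u$ cover $\U$, and we refine them to a partition. As the root, take a small open neighborhood of $A$ in $D$ contained in the corresponding sets $O_u$. This proves the claim.

\emph{The model.} Cover $D$ by $N$ nonempty compact subsets of diameter less than $\varepsilon$, and take such a tree of depth $T$ for each of them. The states in $X_D$ are the nodes at levels $0,\dots,T-1$ of these trees, with their sets as cells. Let $\kappa$ select a point in each part of a common refinement of all the partitions of $\U$. The transitions follow the trees, except that a transition to level $T$ is replaced by transitions to all $N$ roots.

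Add as \emph{outer} cells the nonempty sets $Q\setminus D$, where $Q$ ranges over a grid of cubes of side $\varepsilon$. For every state $q$ and input $v$, add as successors the outer cells that meet $F(C_q,\kappa^{-1}(v))$. If $q$ is outer, add all the roots as well. Let $H$ pick a point of each cell.

This is an $(\varepsilon,0)$-model. A root $q$ satisfies $n_{jT}(q)\le(N\theta^Ts_T(D))^j$, and every run inside $X_D$ visits a root once every $T$ steps. Hence
\[
h(S)\le\frac1T\log^+\big(N\theta^Ts_T(D)\big).
\]
As $N$ does not depend on $T$, the infimum is at most $h_r+\log\theta\le h+\log\theta$. Let $K\to\infty$.
\end{proof}

We next compute $h$. Let $f$ be $C^1$ in $(x,u)$. Call a compact subset $\mathcal K$ of the interior of $D\times\U$ \emph{regular} if, for some $p$, the map $\mathbf u\mapsto F_{\mathbf u}(x_0)$ has rank $n$ along every $p$-path whose pairs $(x_t,u_t)$ lie in $\mathcal K$. This means that the linearization along such paths is controllable. Define $\Lambda_k(\mathcal K)$ and $\Lambda(\mathcal K)$ as before, using only paths with pairs in $\mathcal K$. Let $\Lambda^\circ\le\Lambda$ be the supremum of $\Lambda(\mathcal K)$ over all regular $\mathcal K$.

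\begin{theorem}\label{formula}
If $f$ is $C^1$, then $\log^+\Lambda^\circ\le h\le\log\Gamma\le\log^+\Lambda$. Suppose that $\Lambda^\circ=\Lambda$, and let $W$ be a neighborhood of $D$. Then $h=\log^+\Lambda$, and for small $\varepsilon$ every $(\varepsilon,0)$-model has branching at least $\Lambda$ on $W$.
\end{theorem}

\begin{proof}
The last inequality is Lemma \ref{cover}. The final statement follows from the inequalities and Theorem \ref{entropy}, because an integer $b$ with $1\le b<\Lambda$ has $\log b<h_{2\varepsilon}$ for small $\varepsilon$.

\emph{Upper bound.} Let $(E_\lambda)$ hold with $T$ and $\rho$. Fix $r$, and put $r'=\min\{r,\rho\}/(2L^T)$. Let $m_j$ be the supremum of $s_j(B\cap D,r)$ over balls $B$ of radius $r'$. Two paths starting in $B$ stay within $r$ of each other up to time $T$, as long as their inputs agree. So, for $j\ge T$, the members of a separated set share their first $T$ inputs and are separated only after time $T$. With these inputs, the center of $B$ generates a $T$-path in $\B_\rho(D)$. Thus $(E_\lambda)$ gives $m_j\le\lambda^Tm_{j-T}$, and $h_r\le\log\lambda$.

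\emph{Lower bound: a recurrent path.} Let $\mathcal K$ be regular with $\Lambda(\mathcal K)>1$. Let $\Omega$ be the nonempty compact space of bi-infinite paths with pairs in $\mathcal K$, and let $\vartheta$ be its shift. Write $A^T(\omega)=A_{T-1}\cdots A_0$.

Fix $T$ and $\gamma>0$. By compactness, a $T$-path that can be continued in $\mathcal K$ far enough in both directions satisfies $V_k(A_{T-1}\cdots A_0)\le\max_\Omega V_k(A^T)+\gamma$. Cutting long paths into blocks gives $\Lambda_k(\mathcal K)^T\le\max_\Omega V_k(A^T)$. By \cite{Sch}, the number $\inf_T\frac1T\log\max_\Omega V_k(A^T)$ is the supremum, over ergodic measures, of the sum of the $k$ largest Lyapunov exponents. It therefore suffices to prove $h\ge\chi$ whenever $\chi>0$ is the sum of the positive exponents of an ergodic measure on $\Omega$.

Oseledets' theorem \cite{Arn} gives a measurable invariant splitting $\R^n=E^+(\omega)\oplus E^-(\omega)$ and $\gamma>0$ with the following properties, for almost every $\omega$. For large $T$, we have $|A^Tw|\ge e^{2\gamma T}|w|$ on $E^+$ and $|A^Tw|\le e^{\gamma T}|w|$ on $E^-$. The map $A^T$ multiplies volumes in $E^+$ by $e^{(\chi+o(1))T}$. By Poincar\'e recurrence, we can fix such an $\omega=(x_t,u_t)_{t\in\Z}$ and a sequence of times $T\to\infty$ along which $\vartheta^T\omega\to\omega$ and $E^+(\vartheta^T\omega)\to E^+(\omega)$. From now on $T$ belongs to this sequence.

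Let $E=E^+(\omega)$, and let $P$ be the projection onto $E$ along $E^-(\omega)$. Put
\[
\mathcal C=\{w\mid|w-Pw|\le|Pw|\},\qquad M_T=PA^T(\omega)|_E .
\]
Since $A^TE=E^+(\vartheta^T\omega)\to E$, the properties above give, uniformly in $w\in\mathcal C$,
\begin{equation}\label{cone}
|A^Tw-M_TPw|\le o(1)|M_TPw|,\qquad|\det M_T|=e^{(\chi+o(1))T}.
\end{equation}

\emph{Closing the path.} By regularity and the implicit function theorem, there is a continuous map $y\mapsto\mathbf v(y)\in\U^p$, defined near $x_{-p}$, with $\mathbf v(x_{-p})=u_{-p}\cdots u_{-1}$ and $F_{\mathbf v(y)}(y)=x_0$. Put
\[
G_y=F_{\mathbf v(y)}\circ F_{u_0\cdots u_{T-p-1}} .
\]
For $y=x_{T-p}$, which tends to $x_{-p}$, the matrix $G_y'(x_0)(A^T)^{-1}$ equals $F'_{\mathbf v(y)}(y)A^p(\vartheta^{T-p}\omega)^{-1}$. This tends to the identity.

Fix a large $T$. By \eqref{cone} and the mean value formula, the following holds for $y$ near $x_{T-p}$ and $z,z'$ near $x_0$ with $z-z'\in\mathcal C$:
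\[
|G_y(z)-G_y(z')-M_TP(z-z')|\le\frac{|M_TP(z-z')|}{2(1+|P|)} .
\]
Here $|P|$ is the operator norm. It follows that $G_y(z)-G_y(z')\in\mathcal C$ and that $|P(G_y(z)-G_y(z'))|\ge\frac12|M_TP(z-z')|$. So, for a set $Z$ near $x_0$ with $Z-Z\subseteq\mathcal C$, the map $PG_y(z)\mapsto M_TPz$ is well defined and $2$-Lipschitz. Measuring volumes in $E$, we obtain
\begin{equation}\label{grow}
\vol PG_y(Z)\ge J\vol PZ,\qquad J=2^{-n}|\det M_T| .
\end{equation}

\emph{Counting runs.} Take any $(\varepsilon,0)$-model, with $\varepsilon$ small for this $T$. Put $B=\B_{L^p\varepsilon}(x_0)$. Say that $Z$ is \emph{carried} by $q\in X_D$ if $Z\subseteq C_q\cap B$ and $Z-Z\subseteq\mathcal C$. We claim that then
\[
n_{jT}(q)\ge J^j\,\frac{\vol PZ}{\vol PB}\qquad\text{for all }j\ge0 .
\]
This is clear for $j=0$. For each $z\in Z$, apply $u_0,\dots,u_{T-p-1}$, and follow the trajectory by a run $q=q_0,\dots,q_{T-p}$ of the model, using (M2). Then put $y=H(q_{T-p})$ and continue with the inputs $\mathbf v(y)$. The trajectory stays in $D$, because $T$ is large and $\varepsilon$ is small. It ends at $G_y(z)$, which lies in $B$ by \eqref{lip}. At each step, the input depends only on the run so far.

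Partition $Z$ into sets $Z_i$ according to the run. Let $q^i$ be the last state of the $i$-th run, and let $y_i$ be its value of $y$. Then $G_{y_i}(Z_i)$ is carried by $q^i$. By induction and \eqref{grow},
\[
n_{(j+1)T}(q)\ge\sum_in_{jT}(q^i)\ge J^{j+1}\sum_i\frac{\vol PZ_i}{\vol PB}\ge J^{j+1}\frac{\vol PZ}{\vol PB}.
\]
This proves the claim. Finitely many cells cover $(x_0+E)\cap B$, so some state carries a set with $\vol PZ>0$. Hence every such model has $h(S)\ge\frac1T\log J$. Theorem \ref{entropy} gives $h\ge\frac1T\log J$, and the right side tends to $\chi$.
\end{proof}

\begin{remark}
The equality $\Lambda^\circ=\Lambda$ holds for linear systems that are controllable after sampling, if the origin is interior to $D\times\U$: take $\mathcal K=\{(0,0)\}$. For nonlinear systems, suppose that the linearization is controllable along every path of some fixed length. Let $D_s\times\U_s$, $s\in\R$, be constraint sets, each contained in the interior of all later ones. Then $\Lambda(s')\le\Lambda^\circ(s)\le\Lambda(s)$ for $s'<s$. As $\Lambda(s)$ is monotone, equality holds for all but countably many $s$. In these cases, unless $\Lambda$ is an integer, $\lfloor\Lambda\rfloor+1$ is the least branching even without a margin.
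\end{remark}

Theorems \ref{entropy} and \ref{formula} suggest that, without a margin, every branching $b>e^h$ can be achieved for every system. This is false. The proof uses a negative power of the distance as a Lyapunov function, as in \cite{BS,EM}, together with sine shears as in \cite{Pie}.

\begin{theorem}\label{gap}
For every integer $b\ge1$ there is a control-affine system on $\R^4$, globally Lipschitz in $x$, with the following properties for $\tau=1$ and $D=[-2,2]^4$. Its causal entropy is $0$, and for small $\varepsilon$ every $(\varepsilon,0)$-model has branching greater than $b$ on $D$.
\end{theorem}

\begin{proof}
\emph{Shears.} Let $Y=\R^2/2\pi\Z^2$, with its flat distance $d$. Fix $N>36b^4$, and let $m=N^2$. For $l=(i,j)$ with $1\le i,j\le N$, put $k_i=(1,i)$, $k_i^\perp=(-i,1)$ and
\[
X_l(y)=K\sin(k_i\cdot y+\pi j/N)\,k_i^\perp .
\]
The time-one map of $X_l$ is $g_l(y)=y+X_l(y)$. Its derivative is
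\[
g_l'(y)w=w+K\cos(k_i\cdot y+\pi j/N)(k_i\cdot w)k_i^\perp .
\]
There is $c_N>0$ with two properties. For each unit vector $w$, we have $|k_i\cdot w|\ge c_N$ for all but at most one $i$. For each $y$ and $i$, the cosine has modulus at least $c_N$ for all but at most one $j$. Hence $|g_l'(y)w|\ge c_N^2K-1$ for all but at most $2N$ indices $l$. For every $l$ we have $|g_l'(y)w|\ge(1+K(1+N^2))^{-1}$. With $\alpha=\log N/(2\log K)$ and $K$ large, this gives
\[
\frac1m\sum_l|g_l'(y)w|^{-\alpha}\le(c_N^2K-1)^{-\alpha}+\frac2N\big(1+K(1+N^2)\big)^\alpha .
\]
As $K\to\infty$, the right side tends to $3/\sqrt N<1/(2b^2)$. Fix $K$ so that it is less than $1/(2b^2)$ and $\alpha<1$. Linearizing for close pairs, and using compactness for the others, we find a constant $C$ with
\begin{equation}\label{drift}
\frac1m\sum_ld(g_l(y),g_l(y'))^{-\alpha}\le\frac{d(y,y')^{-\alpha}}{2b^2}+C\qquad\text{for all }y\ne y'.
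\end{equation}

\emph{The system.} Embed $Y$ in the unit sphere of $\R^4=\mathbb C^2$ by $y\mapsto(e^{\mathrm iy_1},e^{\mathrm iy_2})/\sqrt2$. Extend the $X_l$ to smooth vector fields on the sphere. Let $\U=[0,1]^m$, $f(0,u)=0$ and
\[
f(x,u)=x+|x|\sum_lu_lX_l(x/|x|).
\]
This map is homogeneous of degree one in $x$ and smooth off the origin, so it is globally Lipschitz in $x$. We have $|F(x,u)|=e|x|$. For the $l$-th unit input, $F$ maps $sy$ to $es\,g_l(y)$ when $y\in Y$ and $s>0$.

Every $(T+1)$-path in $D$ satisfies $|x_t|\le4e^{t-T}$. So two such paths can be $r$-separated only during a final stretch whose length depends on $r$ alone. Thus $s_T(D,r)$ is bounded in $T$, and $h=0$.

\emph{The branching.} Suppose that an $(\varepsilon,0)$-model with $\varepsilon\le1$ has branching at most $b$ on $D$. Let $N_0$ be its number of states with output in $D$. For a probability measure $\nu$ on $Y$, put $\mathcal E(\nu)=\iint d^{-\alpha}\,d\nu\,d\nu$. The uniform measure has a finite value $\mathcal E_*$. Conditioning on a set of mass at least $1/k$ multiplies $\mathcal E$ by at most $k^2$.

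Fix $T$. For $0\le t\le T$ we construct a state $q_t$ and a measure $\nu_t$ supported on $\{y\in Y\mid e^{t-T}y\in\overline{C_{q_t}}\}$. Such states have output in $D$. Conditioning the uniform measure on a suitable closed cell gives $q_0$ and $\nu_0$ with $\mathcal E(\nu_0)\le N_0^2\mathcal E_*$. Given $q_t$ and $\nu_t$, inequality \eqref{drift} provides an $l$ for which the image of $\nu_t$ under $g_l$ has $\mathcal E\le\mathcal E(\nu_t)/(2b^2)+C$. By (M2), the closed cell of some successor $q_{t+1}$ carries at least $1/b$ of this image. Conditioning on it gives $\nu_{t+1}$ with
\[
\mathcal E(\nu_{t+1})\le\tfrac12\mathcal E(\nu_t)+b^2C .
\]
For large $T$ we obtain $\mathcal E(\nu_T)\le2b^2C+1$. On the other hand, $\nu_T$ is supported in $Y\cap\overline{C_{q_T}}$. This set has $d$-diameter at most $C'\varepsilon$ for an absolute constant $C'$, so $\mathcal E(\nu_T)\ge(C'\varepsilon)^{-\alpha}$. For small $\varepsilon$, this is a contradiction.
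\end{proof}

\section{Example}
Consider the vehicle of \cite[Section 5]{ZPMT}:
\[
\dot x_1=u_1\frac{\cos(\alpha+x_3)}{\cos\alpha},\qquad
\dot x_2=u_1\frac{\sin(\alpha+x_3)}{\cos\alpha},\qquad
\dot x_3=u_1\tan u_2,
\]
where $\alpha=\arctan(\frac12\tan u_2)$ and $\U=[-1,1]^2$. The model used there has $\tau=0.3$ and grid spacing $\varepsilon=0.2$. Its successors are the grid points in a ball of radius about $0.476$, so there are between $4^3=64$ and $5^3=125$ of them.

Along any $T$-path, the product of the Jacobians differs from the identity only by two entries of size $O(T)$ in its third column. Its determinant is $1$, and $u_1=0$ gives paths of every length. Hence $\Lambda=1$. By Theorem \ref{main}, the least attainable branching is $2$, for every $\tau$ and every $D$.

For $\tau=0.3$, an optimal model can be written down on all of $\R^3$. The displacement $F(x,u)-x$ depends only on $x_3$ and $u$, and it is periodic in $x_3$. Its third component does not depend on $x_3$. Its first two components are $0.4$-Lipschitz in $x_3$, because $\tau/\cos\alpha\le0.3\cdot1.27$.

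Put $\eta=\varepsilon/5$, and use the lattice with spacings $(\eta,\eta,\eta/5)$. The cells are the closed lattice boxes whose side lengths, in lattice units, are
\[
(10,8,6),\qquad(6,10,8),\qquad\text{or}\qquad(8,6,10).
\]
The outputs are their centers, so (M1) holds. Choose $\kappa$ so that quantizing the input changes $F$ by at most $\eta/20$, and let $\delta=\eta/20$.

The input error and the margin together widen the image of a cell by at most $\eta/5$ in each coordinate. The dependence on $x_3$ widens the first two coordinates by at most a further $0.4\cdot2\eta$. So each side grows by at most one lattice unit, and rounding to the lattice adds one more. The set to be covered in (M2) therefore lies in a lattice box with sides $(12,10,8)$, $(8,12,10)$ or $(10,8,12)$, respectively. Halving the side of length $12$ splits this box into two cells.

We obtain an $(\varepsilon,\varepsilon/100)$-model with two successors for every state and input. It has $1875\,\varepsilon^{-3}$ states per unit volume, against $\varepsilon^{-3}$ for the grid of \cite{ZPMT}.

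\section{Discussion}
We have determined the least number of successors in a symbolic model with a proportional error margin, for every differentiable control system, and up to one for every locally Lipschitz system. The number of states keeps its optimal order. Its constant is larger than for a plain grid, as the example shows, and the general construction gives a very large one. We therefore claim no reduction in the total number of transitions.

The converse results concern Definition \ref{model}, in which the input is not corrected using the exact state of the plant. Such corrections can reduce nondeterminism further \cite{CMGJ}. Our results then apply to the plant together with its inner feedback loop.

Without a margin, the least entropy is characterized for every system, but the least branching is settled only under the hypothesis $\Lambda^\circ=\Lambda$ with $\Lambda$ not an integer. Theorem \ref{gap} shows that the entropy does not determine it for Lipschitz systems. We do not know whether every $b>e^h$ can be achieved when $f$ is infinitely differentiable.

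\end{document}
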